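\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\thet}{\vartheta}
\newcommand{\tB}{{\tilde B}}
\newcommand{\kk}{{\boldsymbol k}}
\newcommand{\one}{\mathbf 1}
\newcommand{\uf}{{\mathrm{uf}}}
\newcommand{\fr}{{\mathrm{fr}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Mutation and Finite Orbits of Non-Polynomial Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
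\subjclass[2020]{13F60}

\begin{document}

\begin{abstract}
We prove a mutation formula for theta functions that holds for every extended exchange matrix, with no condition of sign, rank, or polynomiality, and we apply it to mutation symmetries.
Reading and Stella showed that a product of polynomial theta functions indexed by vectors in finite orbits of a mutation symmetry expands in theta functions indexed by vectors in finite orbits.
We replace polynomiality by a weaker convergence condition.
No condition at all is needed if the symmetry involves at most three distinct indices, or if it mutates only within a submatrix that has a reddening sequence.
The number three is optimal: with four indices, the conclusion can fail for the square of a single theta function.
\end{abstract}

\maketitle

\section{Introduction}

The theta functions of Gross, Hacking, Keel, and Kontsevich~\cite{GHKK} extend the cluster monomials to a family $\thet_m$ indexed by all integer vectors~$m$.
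Each $\thet_m$ is a monomial times a generating function $F_m$ for broken lines in the cluster scattering diagram.
The series $F_m$ is a polynomial for $m$ in a set called $\Theta$ and is infinite otherwise.

Reading and Stella \cite[Theorem~4.2]{RS} showed that mutating the initial extended exchange matrix $\tB$ changes each theta function by a Laurent monomial in the frozen variables.
They assume \emph{signed-nondegenerating coefficients}: in every mutation of $\tB$, the frozen parts of the rows are linearly independent, and each is nonnegative or nonpositive.
Their main application concerns a \emph{mutation symmetry}, meaning a sequence of mutations that returns the exchange matrix $B$ to itself.
Call a vector \emph{periodic} if its orbit under the symmetry is finite.
By \cite[Theorem~5.1]{RS}, if $p_1,\dots,p_\ell$ are periodic \emph{and lie in~$\Theta$}, then $\thet_{p_1}\cdots\thet_{p_\ell}$ expands in theta functions indexed by periodic vectors.
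This is one of the tools used to compute theta functions of affine type in~\cite{RSaff}.

In this paper, we ask how far these hypotheses can be removed.
The hypothesis on coefficients can be removed entirely.
For arbitrary $\tB$, we specialize $F_m$ and say that $\thet_m$ \emph{exists} if every Laurent monomial receives a finite coefficient.
The following result appears in precise form as Theorem~\ref{mut thm}.

\begin{Theorem}\label{intro mut}
Let $\tB=[\epsilon_{ij}]$ be any extended exchange matrix, let $m$ be any integer vector, and let $\tB'$ and $m'$ be their mutations at~$k$.
Then $\thet^\tB_m$ exists if and only if $\thet^{\tB'}_{m'}$ exists, and
\[
\thet_m^{\tB}=\thet_{m'}^{\tB'}\cdot\prod_{j\ \mathrm{frozen}}z_j^{[m_k]_+[\epsilon_{kj}]_+-[-m_k]_+[-\epsilon_{kj}]_+}.
\]
\end{Theorem}

When $\tB$ has independent rows, this formula is a translation of \cite[Theorem~3.5 and Proposition~3.6]{GHKK}; see also \cite[Section~7.3]{Nak}.
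When $m\in\Theta$, it follows by specializing coefficients, an operation studied for polynomial theta functions in \cite{GHKK,CMMM,RS}.
What is added here is the remaining case, together with the mutation invariance of existence.
We give a condition under which all theta functions exist (Corollary~\ref{exist}), and we show that existence can fail (Example~\ref{somos}).

Section~\ref{app sec} treats the hypothesis $p_i\in\Theta$, which is more delicate.
It is used in~\cite{RS} to make the expansion finite, and outside of $\Theta$ a different argument is required.
A mutation symmetry also acts on columns of coefficients.
We use a periodic column to cut an infinite expansion into finite invariant pieces, and obtain the following result (Theorem~\ref{finite orbit}).

\begin{Theorem}\label{intro orbit}
Let $p_1,\dots,p_\ell$ be periodic.
Suppose there is a periodic column $v$ such that, for every $C$, each $F_{p_i}$ has only finitely many terms $y^n$ with $nv\le C$.
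Then $\thet_{p_1}\cdots\thet_{p_\ell}$ expands in theta functions indexed by periodic vectors.
\end{Theorem}

The case $v=0$ is \cite[Theorem~5.1]{RS}.
One would like to assume nothing about the $p_i$ except periodicity.
That statement is false, and we find the exact number of indices at which it first fails (Corollary~\ref{local} and Theorems~\ref{three} and~\ref{four}).

\begin{Theorem}\label{intro sharp}
Let $B$ have any size, and let $J$ be the set of indices that occur in a mutation symmetry of~$B$.
If $|J|\le3$, or if the principal submatrix $B_J$ has a reddening sequence, then every product of theta functions indexed by periodic vectors expands in theta functions indexed by periodic vectors.
For each value $|J|\ge4$, there is an example where this fails for the square of one theta function.
\end{Theorem}

Several of our methods have precedents.
Mutating a series one line of exponents at a time is familiar from the theory of upper bounds~\cite{BFZ}, and Fei and Liu~\cite{FL} use it for series with possibly infinite support.
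Orders of theta functions along divisors are studied in \cite{GHKK,CMMM}.
Proposition~\ref{proper} extends the convexity criterion in \cite[Proposition~0.7]{GHKK}, and Proposition~\ref{mut struct} refines \cite[Proposition~5.2]{RS}.
The matrices in our examples are among the period-one matrices of Fordy and Marsh~\cite{FM}.

\section{Scattering diagrams and theta functions}

We fix notation, following~\cite{RS}, and state the results that we quote.

\subsection{Matrix mutation and mutation maps}

Let $I=I_\uf\sqcup I_\fr$ be a finite set with $I_\uf=\{1,\dots,r\}$.
An \emph{extended exchange matrix} is an integer matrix $\tB=[\epsilon_{ij}]_{i\in I_\uf,\,j\in I}$ whose square part $B$ is skew-symmetrizable.
We make no assumption on its rank.
Write $\epsilon_i$ for its $i$th row.
Given indeterminates $(z_j:j\in I)$, set $\zeta_i=z^{\epsilon_i}$ and $\sigma_i=\prod_{j\in I_\fr}z_j^{\epsilon_{ij}}$.

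Vectors are rows unless they are called columns.
The standard bases of $\Z^r$ and $\Z^I$ are $(e_i)$ and $(f_j)$, and $\one$ is the all-ones column.
We write $\N=\{0,1,\dots\}$ and $[x]_+=\max(0,x)$, applied entrywise to vectors.

Fix $k\in I_\uf$.
Define a linear involution $E$ and the \emph{mutation map} $\eta_k^\tB$ on $\Z^I$ by
\begin{equation}\label{eta}
E(u)=u-2u_kf_k+u_k[\epsilon_k]_+,\qquad \eta_k^\tB(u)=E(u)+[-u_k]_+\epsilon_k.
\end{equation}
The mutation $\tB'=\mu_k(\tB)$ has rows $\epsilon'_k=-\epsilon_k$ and $\epsilon'_i=\eta_k^\tB(\epsilon_i)$ for $i\ne k$.
Since $E(\epsilon_k)=\epsilon_k$, mutation preserves rank.
Each frozen column mutates independently of the other frozen columns.
The unfrozen part of $\eta_k^\tB(u)$ is $\eta^B_k(m)$, where $m$ is the unfrozen part of~$u$.
For a sequence $\kk$ of indices, read from right to left, $\mu_\kk$ and $\eta_\kk^B$ are defined by composition.

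The variables of the mutated seed are given by $z'_j=z_j$ for $j\neq k$ and by the exchange relation $z_kz'_k=z^{[\epsilon_k]_+}+z^{[-\epsilon_k]_+}$.
Setting $\zeta'_i=(z')^{\epsilon'_i}$, we have $\zeta'_k=\zeta_k^{-1}$ and
\begin{equation}\label{exch}
z^u=(z')^{E(u)}(1+\zeta'_k)^{u_k}.
\end{equation}
We also write $E$ for the monomial substitution $z^u\mapsto(z')^{E(u)}$.

\begin{Example}\label{family}
For $b\ge1$, let
\[
B_b=\begin{bmatrix}
0&b&-b-1&b\\
-b&0&b(b+2)&-b-1\\
b+1&-b(b+2)&0&b\\
-b&b+1&-b&0
\end{bmatrix}.
\]
Mutating at $1$ and then renaming the indices $2,3,4,1$ as $1,2,3,4$ gives back $B_b$.
The same operation acts on vectors by the bijection
\begin{equation}\label{tau}
\tau(m)=\bigl(m_2+b[m_1]_+,\ m_3-(b+1)[-m_1]_+,\ m_4+b[m_1]_+,\ -m_1\bigr).
\end{equation}
Thus for $\kk=4321$ we have $\mu_\kk(B_b)=B_b$ and $\eta_\kk^{B_b}=\tau^4$.
The matrix $B_1$ is that of the Somos-4 recurrence~\cite{FM}.
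\end{Example}

\subsection{Theta functions}

Suppose for now that $\tB$ has independent rows.
The cluster scattering diagram is a collection of walls in~$\R^r$.
Each wall has a primitive normal vector $n\in\N^r$ and carries a power series $f$ in $\zeta^n$.
Up to equivalence, it is the unique consistent diagram obtained by adding outgoing walls to the walls $(e_i^\perp,1+\zeta_i)$, and no added wall lies in a hyperplane $e_i^\perp$ \cite[Theorem~1.12 and Remark~1.29]{GHKK}.

A broken line for $u\in\Z^I$ is a piecewise linear path from infinity to a generic point~$Q$, with a monomial on each segment, the first being~$z^u$.
The velocity on a segment $L$ is $-m_L$, where $m_L$ is the unfrozen part of the exponent of its monomial.
On crossing a wall, the monomial is multiplied by a term of $f^{|\langle m_L,n^\circ\rangle|}$.
Here $n^\circ$ is a positive multiple of $n$, and the pairing is diagonal.
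For skew-symmetric $B$, the exponent is simply $|m_L\cdot n|$.
The sum of the final monomials of all broken lines is $\thet_{Q,u}$.
We write $\thet_u$ when $Q$ is in the positive orthant.
If $u$ has unfrozen part $0$, then $\thet_{Q,u}=z^u$.
Full definitions are in \cite[Section~2]{RS}.

The first assertion below follows from \cite[Theorem~1.13]{GHKK} and \cite[Proposition~2.6]{RS}.
The second is \cite[Proposition~3.6]{GHKK} in the form of \cite[Lemma~4.9]{RS}, combined with \cite[Theorem~3.5]{GHKK} as in the proof of \cite[Proposition~4.5]{RS}.

\begin{Proposition}\label{quote}
Let $u\in\Z^I$ have unfrozen part $m$.
\begin{enumerate}
\item There is a series $F_m=F_m^B\in\N[[y_1,\dots,y_r]]$ with constant term~$1$, depending only on $B$ and $m$, such that $\thet_u=z^uF_m(\zeta)$.
\item Suppose $\tB=[B\ \Id]$.
Let $u'=\eta^\tB_k(u)$, and let $Q'=\eta_k^B(Q)$ with $Q$ in the positive orthant.
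Write $\thet'$ for theta functions of $\mu_k(\tB)$.
Then $E(\thet_u)=\thet'_{Q',u'}\in(z')^{u'}\Z[[\zeta']]$, and the substitution $z'_k\mapsto z'_k(1+\zeta'_k)^{-1}$ takes this series to $\thet'_{u'}$.
\end{enumerate}
\end{Proposition}

Write $\supp F_m\subseteq\N^r$ for the set of exponents that occur in $F_m$.
Thus $m\in\Theta$ if and only if $\supp F_m$ is finite.
For $J\subseteq I_\uf$, let $B_J$ be the principal submatrix indexed by~$J$.

\begin{Lemma}\label{block}
If $B=B_J\oplus B_K$ and $m$ vanishes on $J$, then $F^B_m=F^{B_K}_{m|_K}$.
\end{Lemma}

\begin{proof}
Pull back the diagrams for the two blocks to $\R^r$.
Wall-crossing automorphisms from different blocks commute, so the union is consistent, and by uniqueness it is the diagram for~$B$.
Bending at walls from $B_K$ keeps $m_L$ zero on $J$, so a broken line for $m$ never bends at a wall from~$B_J$.
\end{proof}

\subsection{Structure constants}\label{struct sec}

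Let $p_1,\dots,p_\ell\in\Z^r$, with repetitions allowed.
Set $p=\sum_ip_i$ and $H=\prod_iF_{p_i}$.
Because every $F_m$ has constant term~$1$, there is a unique expansion
\begin{equation}\label{expand}
H=\sum_{n\in\N^r}c_n\,y^nF_{p+nB},
\end{equation}
and $c_0=1$.
When $\tB$ has independent rows, \eqref{expand} says that $\thet_{p_1}\cdots\thet_{p_\ell}=\sum_nc_n\sigma^n\thet_{p+nB}$.
Each $c_n$ is a nonnegative integer, by \cite[Proposition~6.4]{GHKK} (see \cite[Section~2.4]{RS}) and induction on~$\ell$.

Let $S=\{n:c_n\ne0\}$.
We call the vectors $p+nB$ with $n\in S$ the \emph{constituents} of the product.
They do not depend on the choice of coefficients.
There is no cancellation in \eqref{expand}, so
\begin{equation}\label{no cancel}
n+\supp F_{p+nB}\subseteq\supp H\qquad\text{for all }n\in S.
\end{equation}

\subsection{The choice of coefficients}

Now let $\tB$ be arbitrary.
For $u\in\Z^I$ with unfrozen part $m$, define $\thet_u=\thet_u^\tB=z^uF_m(\zeta)$.
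After like terms are collected, this is a formal sum of Laurent monomials with coefficients in $\N\cup\{\infty\}$.
We say that $\thet_u$ \emph{exists} if all of the coefficients are finite.
This holds in the two cases where \cite{RS} defines theta functions, namely when $\tB$ has independent rows and when $m\in\Theta$.
As above, $\thet_m$ means $\thet_{(m,0)}$.

For $j\in I_\fr$, let $\ord_j\thet_u\in\Z\cup\{-\infty\}$ be the infimum of the exponents of $z_j$ in $\thet_u$.
For a column $v\in\R^r$, let $\ord_vF_m=\inf\{nv:n\in\supp F_m\}$.
If $v$ is column $j$ of $\tB$, then
\begin{equation}\label{ord}
\ord_j\thet_u=u_j+\ord_vF_m.
\end{equation}

\section{Mutation of theta functions}

\subsection{The mutation formula}

The exchange relation cannot be substituted into an arbitrary formal sum, so we first divide each theta function into pieces.
Fix $k\in I_\uf$ and write
\[
F_m=\sum_dy^dF_{m,d}(y_k),
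\]
where $d$ ranges over the vectors in $\N^r$ with $d_k=0$.
The \emph{strings} of $\thet_u$ are the series $\thet_{u,d}=z^{u+d\tB}F_{m,d}(\zeta_k)$, and their sum is $\thet_u$.
For $a\in\Z$, let $\thet_u\langle a\rangle$ be the part of $\thet_u$ of degree $a$ in~$z_k$.
Primes denote the same objects for $\tB'=\mu_k(\tB)$, in the primed variables.

\begin{Theorem}\label{mut thm}
Let $\tB$ be any extended exchange matrix, let $u\in\Z^I$, and let $u'=\eta_k^\tB(u)$.
\begin{enumerate}
\item For each $d$, the strings $\thet_{u,d}$ and $\thet'_{u',d}$ are Laurent polynomials, and they are equal under the exchange relation.
\item For each $a\in\Z$, as formal sums with coefficients in $\N\cup\{\infty\}$,
\[
(1+\zeta'_k)^{[-a]_+}\,\thet'_{u'}\langle-a\rangle=(1+\zeta'_k)^{[a]_+}\,E\bigl(\thet_u\langle a\rangle\bigr).
\]
\item $\thet_u$ exists if and only if $\thet'_{u'}$ exists.
\item $\ord_j\thet_u=\ord_j\thet'_{u'}$ for every $j\in I_\fr$.
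\end{enumerate}
\end{Theorem}

In view of \eqref{exch}, assertion (2) is the equation $\thet_u=\thet'_{u'}$, read one degree at a time with denominators cleared.
If $u=(m,0)$, then $u'_j=[m_k]_+[\epsilon_{kj}]_+-[-m_k]_+[-\epsilon_{kj}]_+$ for $j\in I_\fr$.
This is the formula in Theorem~\ref{intro mut}, which is to be read in the sense of (1) and~(2).
When the frozen part of $\epsilon_k$ has a sign, the resulting monomial is the power of $\sigma_k$ in \cite[Theorem~4.2]{RS}.
Along a sequence $\kk$, the exponents accumulate to the frozen part of $\eta_\kk^\tB(m,0)$.

To prove the theorem, let $m$ and $m'$ be the unfrozen parts of $u$ and $u'$, and define
\[
a(d)=m_k+\sum_id_i\epsilon_{ik},\qquad s(d)=[-m_k]_++\sum_id_i[-\epsilon_{ik}]_+.
\]
The string $\thet_{u,d}$ has degree $a(d)$ in $z_k$, and $\thet'_{u',d}$ has degree $-a(d)$ in $z'_k$.
By \eqref{eta}, we have $E(u)=u'+[-m_k]_+\epsilon'_k$ and $E(\epsilon_k)=-\epsilon'_k$, while $E(\epsilon_i)=\epsilon'_i+[-\epsilon_{ik}]_+\epsilon'_k$ for $i\neq k$.
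Therefore, for every $\tB$,
\begin{equation}\label{E string}
E(\thet_{u,d})=(z')^{u'+d\tB'}(\zeta'_k)^{s(d)}F_{m,d}(1/\zeta'_k).
\end{equation}

\begin{Lemma}\label{string}
Each $F_{m,d}(x)$ is a polynomial of degree at most $s(d)$, it is divisible by $(1+x)^{[-a(d)]_+}$, and
\begin{equation}\label{string eq}
F'_{m',d}(x)=(1+x)^{a(d)}x^{s(d)}F_{m,d}(1/x).
\end{equation}
In particular, $F_{m,0}(x)=(1+x)^{[-m_k]_+}$.
\end{Lemma}

\begin{proof}
The statement involves only $B$, so take $\tB=[B\ \Id]$.
By Proposition~\ref{quote}(2), the sum of \eqref{E string} over $d$ lies in $(z')^{u'}\Z[[\zeta']]$.
The rows of $\tB'$ are independent, so $F_{m,d}$ has degree at most~$s(d)$.
The substitution $z'_k\mapsto z'_k(1+\zeta'_k)^{-1}$ multiplies \eqref{E string} by $(1+\zeta'_k)^{a(d)}$, which gives \eqref{string eq}.
The degree bound, applied to $\mu_k(B)$, shows that $F'_{m',d}$ is also a polynomial, and divisibility follows.
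For $d=0$, the degree bound, divisibility, and the constant term determine the polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mut thm}]
By Lemma~\ref{string} and \eqref{E string}, the strings are Laurent polynomials satisfying
\begin{equation}\label{one string}
\thet'_{u',d}=(1+\zeta'_k)^{a(d)}E(\thet_{u,d}).
\end{equation}
By \eqref{exch}, the right side equals $\thet_{u,d}$.
This proves~(1).

Multiply \eqref{one string} by $(1+\zeta'_k)^{[-a(d)]_+}$ and sum over all $d$ with $a(d)=a$.
All coefficients are nonnegative, so the terms may be collected in any order, and we obtain~(2).
A formal sum with coefficients in $\N\cup\{\infty\}$ has finite coefficients if and only if its product with $1+\zeta'_k$ does.
Since $E$ is a bijection on monomials, (3) follows.

The substitution $E$ raises every exponent of $z_j$ in $\thet_{u,d}$ by $a(d)[\epsilon_{kj}]_+$.
The lowest exponent of $z_j$ in $1+\zeta'_k$ is $-[\epsilon_{kj}]_+$.
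Lowest exponents add in products, so \eqref{one string} shows that corresponding nonzero strings have the same lowest exponent of~$z_j$.
Taking the infimum over $d$ proves~(4).
\end{proof}

\subsection{Existence of theta functions}

A column $v\in\R^r$ is \emph{proper for $m$} if $\{n\in\supp F_m:nv\le C\}$ is finite for every~$C$.
In that case $\ord_vF_m$ is finite.
The column $0$ is proper for $m$ if and only if $m\in\Theta$.

Call an integer column $v$ \emph{reachable} if some sequence of mutations of $[B\ v]$ makes the last column nonnegative.
Let $\Gamma(B)\subseteq\R^r$ be the convex cone generated by the reachable columns.
It contains the nonnegative orthant.

\begin{Proposition}\label{proper}
Every column in the interior of $\Gamma(B)$ is proper for every $m\in\Z^r$.
\end{Proposition}

\begin{proof}
The columns $w$ with $\ord_wF_m>-\infty$ form a convex cone.
The order along a nonnegative column is always finite, so this cone contains every reachable column, by \eqref{ord} and Theorem~\ref{mut thm}(4).
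Thus it contains $\Gamma(B)$.
If $v$ is interior to $\Gamma(B)$, then $v-\delta\one\in\Gamma(B)$ for some $\delta>0$.
Hence $nv-\delta\sum_in_i$ is bounded below on $\supp F_m$, and $v$ is proper.
\end{proof}

\begin{Corollary}\label{exist}
If the real column space of $\tB$ meets the interior of $\Gamma(B)$, then all theta functions exist, for $\tB$ and for every matrix mutation-equivalent to it.
\end{Corollary}

\begin{proof}
Let $v=\tB w$ be interior to $\Gamma(B)$.
Since $n\tB$ determines $nv$, only finitely many $n\in\supp F_m$ contribute to any one monomial of $\thet_m$.
Now apply Theorem~\ref{mut thm}(3).
\end{proof}

The two extreme cases of the corollary are the known ones: either the column space is $\R^r$, or $\Gamma(B)=\R^r$ and every $F_m$ is a polynomial.

\begin{Example}\label{somos}
We continue Example~\ref{family} with $b=1$, and show that a theta function can fail to exist.
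The vector $p=(2,0,0,-2)$ is fixed by $\tau$.
Lemma~\ref{string} with $k=4$ and $d=0$ shows that $y_4^2$ occurs in $F_p$ with coefficient~$1$.
For $k=3$ and $d=2e_4$, we have $a(d)=-2$ and $s(d)=2$, so $F_{p,d}=(1+x)^2$.
Thus $(0,0,1,2)\in\supp F_p$.

Now take $k=1$ and $n\in\supp F_p$.
The string containing $n$ has $a=2-n_2+2n_3-n_4$ and $s=n_2+n_4$.
If $a\ge0$, then $x^{a+s-n_1}$ occurs in the right side of \eqref{string eq}.
After renaming the indices, this says that
\[
(n_2,\,n_3,\,n_4,\,2+2n_3-n_1)\in\supp F_p.
\]
The sequence $q_t=\lfloor t^2/4\rfloor$ begins $0,0,1,2$ and satisfies $q_{t+4}=2+2q_{t+2}-q_t$.
Its second differences are $0$ or $1$, so $a\ge0$ at each step.
By induction, $(q_t,q_{t+1},q_{t+2},q_{t+3})\in\supp F_p$ for all $t\ge0$.
For $t=2j$, this vector is
\[
(0,0,1,2)+j\,(0,1,2,3)+j^2(1,1,1,1).
\]
Both $(0,1,2,3)$ and $(1,1,1,1)$ are in the kernel of~$B_1$.
Thus for $\tB=B_1$, the monomial $z^{(2,1,-2,-1)}$ has infinite coefficient, and $\thet_p$ does not exist.

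On the other hand, Corollary~\ref{exist} applies to $\tB=[B_1\ \one]$.
This matrix has rank~$3$, and $p\notin\Theta$, so here $\thet_p$ exists but belongs to neither of the two cases covered in~\cite{RS}.
\end{Example}

\section{Applications to mutation symmetry}\label{app sec}

\subsection{Finite orbits}

Let $\kk$ be a \emph{mutation symmetry} of $B$, meaning that $\mu_\kk(B)=B$.
A vector in $\Z^r$ is \emph{periodic} if its $\eta_\kk^B$-orbit is finite.
An integer column $v$ is \emph{periodic} if some positive power of $\mu_\kk$ fixes $[B\ v]$.

\begin{Theorem}\label{finite orbit}
Suppose $p_1,\dots,p_\ell$ are periodic and some periodic column $v$ is proper for each~$p_i$.
Then every constituent of $\thet_{p_1}\cdots\thet_{p_\ell}$ is periodic.
\end{Theorem}

The proof uses a statistic on the expansion \eqref{expand} that is preserved by mutation.
We keep the notation of Section~\ref{struct sec}.
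Suppose $v$ is an integer column such that each $\ord_vF_{p_i}$ is finite.
The \emph{height} of $n\in S$ is
\[
\hgt_v(n)=nv+\ord_vF_{p+nB}-\sum_i\ord_vF_{p_i}.
\]
By \eqref{no cancel}, this is a nonnegative integer.

\begin{Proposition}\label{mut struct}
Let $p_1,\dots,p_\ell\in\Z^r$ be arbitrary.
Let $B'=\mu_k(B)$, $p'_i=\eta^B_k(p_i)$, and $\hat p=\sum_ip'_i$, and define $H'$, $c'_n$, and $S'$ from these data.
There is a bijection $n\mapsto n'$ from $S$ to $S'$ such that
\[
c'_{n'}=c_n\qquad\text{and}\qquad\hat p+n'B'=\eta_k^B(p+nB).
\]
If each $\ord_vF_{p_i}$ is finite and $\mu_k([B\ v])=[B'\ v']$, then each $\ord_{v'}F'_{p'_i}$ is finite and $\hgt_{v'}(n')=\hgt_v(n)$.
\end{Proposition}

\begin{proof}
Let $v$ be any integer column and take $\tB=[B\ \Id\ v]$.
Set $u_i=(p_i,0)$ and $u'_i=\eta_k^\tB(u_i)$, and let $u=\sum_iu_i$ and $\hat u=\sum_iu'_i$.
For $n\in\Z^r$, define $n'$ by $n'_i=n_i$ for $i\ne k$ and
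\[
n'_k=-n_k+\sum_{i=1}^\ell[-(p_i)_k]_++\sum_{i=1}^rn_i[-\epsilon_{ik}]_+-[-(p+nB)_k]_+.
\]
This is a bijection of $\Z^r$, because $(nB)_k$ does not involve $n_k$.
By \eqref{eta} and the linearity of~$E$,
\begin{equation}\label{n prime}
\eta_k^\tB(u+n\tB)=\hat u+n'\tB'.
\end{equation}

Equation \eqref{expand} says that $\prod_i\thet_{u_i}=\sum_{n\in S}c_n\thet_{u+n\tB}$.
Write $\bar n=n-n_ke_k$.
Fix $d$ and keep only the monomials with exponents in $u+(d+\Z e_k)\tB$.
Since $\tB$ has independent rows, we obtain
\[
\sum_{d^{(1)}+\dots+d^{(\ell)}=d}\ \prod_i\thet_{u_i,d^{(i)}}=\sum_{n\in S,\ \bar n\le d}c_n\,\thet_{u+n\tB,\,d-\bar n}.
\]
The left sum is finite.
The right sum is finite because $S\subseteq\supp H$ and, by Lemma~\ref{string}, $H$ has only finitely many exponents $n$ with a given~$\bar n$.
We may therefore replace each string by its primed counterpart, using Theorem~\ref{mut thm}(1).
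Summing over $d$ and using \eqref{n prime}, we get $\prod_i\thet'_{u'_i}=\sum_{n\in S}c_n\thet'_{\hat u+n'\tB'}$.
The rows of $\tB'$ are independent, so
\[
H'=\sum_{n\in S}c_n\,y^{n'}F'_{\hat p+n'B'}.
\]
Nothing cancels, so each $n'$ lies in $\supp H'\subseteq\N^r$.
The first assertion now follows from the uniqueness of \eqref{expand} and from \eqref{n prime}.

Let $j$ index the column $v$.
By \eqref{ord},
\[
\hgt_v(n)=\ord_j\thet_{u+n\tB}-\sum_i\ord_j\thet_{u_i},\qquad
\hgt_{v'}(n')=\ord_j\thet'_{\hat u+n'\tB'}-\sum_i\ord_j\thet'_{u'_i}.
\]
By Theorem~\ref{mut thm}(4), corresponding orders in these two expressions are equal.
In particular, the primed orders are finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite orbit}]
Choose $N\ge1$ such that $\kk^N$ fixes $v$ and every $p_i$.
Applying Proposition~\ref{mut struct} along $\kk^N$, we obtain a height-preserving permutation $T$ of $S$ with
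\[
p+T(n)B=(\eta_\kk^B)^N(p+nB).
\]
It is enough to show that $S$ has only finitely many elements of each height~$h$.

The set $\supp H$ is the Minkowski sum of the sets $\supp F_{p_i}$.
On each summand, $n\mapsto nv$ is bounded below and has finite sublevel sets.
Hence
\[
X=\Bigl\{n\in\supp H:nv=h+\sum_i\ord_vF_{p_i}\Bigr\}
\]
is finite.
Suppose $n\in S$ has height $h$.
Choose $n^*\in\supp F_{p+nB}$ with $n^*v=\ord_vF_{p+nB}$.
By \eqref{no cancel}, $n+n^*\in X$.
Thus $n$ lies componentwise between $0$ and an element of~$X$, which leaves finitely many possibilities.
\end{proof}

We say that $(B,\kk)$ has the \emph{finite orbit property} if, for all periodic $p_1,\dots,p_\ell$, every constituent of $\thet_{p_1}\cdots\thet_{p_\ell}$ is periodic.
By Proposition~\ref{proper} and Theorem~\ref{finite orbit}, the property holds whenever the interior of $\Gamma(B)$ contains a periodic column.

A \emph{reddening sequence} for $B$, in one of the two equivalent sign conventions, is a sequence of mutations of $[B\ {-\Id}]$ that makes all frozen columns nonnegative.
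If one exists, then $\Gamma(B)=\R^r$.
Every acyclic $B$ has one.
Indeed, order the indices so that $\epsilon_{ij}\ge0$ for $i<j$, and mutate at $r,r-1,\dots,1$ in turn.
Each step only negates one row and one column.

\begin{Corollary}\label{local}
Suppose all indices of the mutation symmetry $\kk$ lie in a set $J$ with $\Gamma(B_J)=\R^J$.
Then $(B,\kk)$ has the finite orbit property.
In particular, this holds if $B_J$ has a reddening sequence.
\end{Corollary}

\begin{proof}
Let $v$ be the column with entries $0$ on $J$ and $1$ elsewhere.
Mutations in $J$ do not change~$v$, so $v$ is periodic.

Mutations in $J$ change the entries of a column outside $J$ by amounts that depend only on its entries in~$J$.
Thus a reachable column for $B_J$, extended by sufficiently large entries, is reachable for~$B$.
Since $-\one\in\Gamma(B_J)$, it follows that $Lv-\one\in\Gamma(B)$ for large~$L$.
The column $\one$ is interior to $\Gamma(B)$, so $Lv$ and $v$ are interior as well.
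\end{proof}

\begin{Example}
Extend $B_1$ to a skew-symmetric $6\times6$ matrix whose only new nonzero entries above the diagonal are $\epsilon_{15}=1$, $\epsilon_{16}=-1$, and $\epsilon_{56}=2$.
Then $\kk=65$ is a mutation symmetry whose mutation map has infinite order, and Corollary~\ref{local} applies.
The vector $(2,0,0,-2,0,0)$ is fixed.
Setting $y_5=y_6=0$ reduces the scattering diagram to the pullback of the diagram for $B_1$ (see~\cite{Muller}), so this vector is not in $\Theta$, by Example~\ref{somos}.
\end{Example}

\subsection{Symmetries with at most three indices}

Some $3\times3$ matrices have no reddening sequence, so the next theorem does not follow from Corollary~\ref{local} alone.

\begin{Theorem}\label{three}
If $B$ is any exchange matrix and $\kk$ is a mutation symmetry of $B$ with at most three distinct indices, then $(B,\kk)$ has the finite orbit property.
\end{Theorem}

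The missing case is supplied by the following lemma.
The first half of its proof is a standard argument for cyclic quivers of rank three~\cite{BBH,FT}.
Related results on the behavior of a frozen vertex under long mutation sequences are in \cite{GN,BN}.
A sequence is \emph{cyclically reduced} if no two cyclically adjacent entries are equal.

\begin{Lemma}\label{no periodic}
Let $B$ be a $3\times3$ exchange matrix that is not mutation-equivalent to an acyclic matrix.
Let $\kk$ be a cyclically reduced mutation symmetry of $B$ in which all three indices occur.
Then $0$ is the only periodic vector.
\end{Lemma}

\begin{proof}
Conjugating by a positive diagonal matrix, and rescaling vectors to match, commutes with mutation.
Thus we may take $B$ to be real and skew-symmetric.
For $\{i,j,k\}=\{1,2,3\}$, put $w_k=|\epsilon_{ij}|$.
Every matrix in the mutation class is an oriented $3$-cycle.
Hence mutation at $k$ reverses the cycle, replaces $w_k$ by $w'_k=w_iw_j-w_k>0$, and fixes $w_i$ and~$w_j$.

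Mutating alternately at $i$ and $j$ produces a positive solution of $x_{t+1}=w_kx_t-x_{t-1}$.
If $w_k=2\cos\theta$ with $0<\theta<\pi/2$, then $x_t=C\cos(t\theta+\varphi)$, which is not always positive.
Thus all weights, throughout the mutation class, are at least~$2$.

Now repeat $\kk$ periodically.
Suppose that a step at $k$ has $w'_k\ge w_k$, so that $2w'_k\ge w_iw_j$.
The next step, at $i\neq k$, has
\[
w'_i=w_jw'_k-w_i\ge w_i(w_j^2/2-1)\ge w_i.
\]
The weights are periodic, so some step does not decrease them.
Hence no step decreases them, and they are constant.
It follows that $2w_k=w_iw_j$ for all three values of $k$, which forces $w_1=w_2=w_3=2$.

Follow a periodic vector along the sequence.
Just before step $t$, let $k$ be the index to be mutated, and label the other two indices so that $\epsilon_{ki}=2$ and $\epsilon_{kj}=-2$.
Let $(\alpha_t,\beta_t,\gamma_t)$ be the entries of the vector at $(k,i,j)$.
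Set $\lambda_t=1$ if step $t+1$ is at $i$, and $\lambda_t=-1$ if it is at $j$.
Each mutation negates the matrix, so
\[
(\alpha_{t+1},\beta_{t+1},\gamma_{t+1})=
\begin{cases}
(\beta_t+2[\alpha_t]_+,\ -\alpha_t,\ \gamma_t-2[-\alpha_t]_+)&\text{if }\lambda_t=1,\\
(\gamma_t-2[-\alpha_t]_+,\ \beta_t+2[\alpha_t]_+,\ -\alpha_t)&\text{if }\lambda_t=-1.
\end{cases}
\]
If $\lambda_{t-1}=\lambda_t$, then steps $t-1$ and $t+1$ are at the same index.
Since all three indices occur, the periodic sequence $(\lambda_t)$ takes both values.

Let $\Phi_t=\beta_t-\gamma_t+\lambda_{t-1}\alpha_t$.
In both cases above,
\[
\Phi_{t+1}-\Phi_t=2|\alpha_t|-(\lambda_{t-1}+\lambda_t)\alpha_t\ge0.
\]
By periodicity, equality holds for all $t\in\Z$.
Thus $\alpha_t=0$ when $\lambda_{t-1}\ne\lambda_t$.
When $\lambda_{t-1}=\lambda_t$, we get $\lambda_t\alpha_t\ge0$, and then the recursion gives $\alpha_{t+1}=2\alpha_t-\alpha_{t-1}$.
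Between two consecutive sign changes of $(\lambda_t)$, the sequence $(\alpha_t)$ is therefore an arithmetic progression that vanishes at both ends.
We conclude that every $\alpha_t$ is~$0$.
So the vector never changes, and each of its entries is~$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By Proposition~\ref{mut struct}, $(B,\kk)$ has the finite orbit property if and only if the conjugate pair $(\mu_k(B),k\kk k)$ does.
Deleting two equal adjacent entries of $\kk$ changes neither $\mu_\kk$ nor $\eta^B_\kk$.
Thus we may assume that $\kk$ is cyclically reduced or has length at most~$1$.
Let $J$ be its set of indices.
If $B_J$ is mutation-equivalent to an acyclic matrix, as it always is when $|J|\le2$, we conjugate by mutations in $J$ and apply Corollary~\ref{local}.

Otherwise, Lemma~\ref{no periodic} applies to $B_J$.
Restriction to $J$ intertwines $\eta_\kk^B$ with $\eta_\kk^{B_J}$, so every periodic vector vanishes on~$J$.
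For $i\notin J$, row $i$ of $B$ is fixed by $\eta_\kk^B$, because $\mu_\kk(B)=B$.
These rows therefore vanish on $J$, and $B=B_J\oplus B_K$ with $K=I_\uf\setminus J$.
If $p_1,\dots,p_\ell$ are periodic, then by Lemma~\ref{block} and \eqref{no cancel}, every $n\in S$ vanishes on~$J$.
Thus every constituent $p+nB$ vanishes on $J$ and is fixed by~$\eta_\kk^B$.
\end{proof}

\subsection{Symmetries with four indices}

We conclude by showing that Theorem~\ref{three} is optimal.
We continue Example~\ref{family} with $b=2$, so that
\[
B_2=\begin{bmatrix}0&2&-3&2\\-2&0&8&-3\\3&-8&0&2\\-2&3&-2&0\end{bmatrix}.
\]

\begin{Theorem}\label{four}
Let $B=B_2$ and $\kk=4321$.
The vector $p=(-1,1,-1,1)$ is periodic.
The vector $q=(-1,-6,6,1)$ is a constituent of $\thet_p^2$, and its orbit grows exponentially.
Consequently, for every $r\ge4$, the finite orbit property fails for some mutation symmetry with exactly $r$ distinct indices.
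\end{Theorem}

\begin{proof}
Recall that $\eta_\kk^B=\tau^4$.
By \eqref{tau}, the $\tau$-orbit of $p$ is
\[
p\mapsto(1,-4,1,1)\mapsto(-2,1,3,-1)\mapsto(1,-3,-1,2)\mapsto(-1,-1,4,-1)\mapsto p.
\]
The $\tau$-orbit of $q$ begins
\begin{align*}
q&\mapsto(-6,3,1,1)\mapsto(3,-17,1,6)\mapsto(-11,1,12,-3)\\
&\mapsto(1,-21,-3,11)\mapsto(-19,-3,13,-1).
\end{align*}
Let $R$ be the cone on which $m_1$, $m_2$, $m_1+m_3$, and $m_2+m_4$ are all nonpositive.
For $m\in R$, we have $\tau(m)=(m_2,\,m_3+3m_1,\,m_4,\,-m_1)$.
This lies in $R$, and the first entry of $\tau^2(m)$ is $m_3+3m_1\le2m_1$.
Since $\tau^5(q)\in R$, the first entry of $\tau^{5+2t}(q)$ is at most $-19\cdot2^t$, and the first entry of $\tau^{6+2t}(q)$ is at most $-3\cdot2^t$.
Thus the orbit of $q$ under $\tau^4$ grows exponentially.

We claim that for $c\in\{1,2\}$,
\begin{equation}\label{low order}
F_{cp}\equiv1+c\,y_3+c(8-c)\,y_2y_3\pmod{y_1,\,y_4,\,y_2^2,\,y_3^2}.
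\end{equation}
The linear terms are given by the last assertion of Lemma~\ref{string}.
Consider a broken line for $cp$ that contributes to $y_2y_3$.
Its first bend cannot be on a wall with normal $e_2+e_3$, because $p\cdot(e_2+e_3)=0$.
So it bends exactly twice, once on $e_2^\perp$ and once on $e_3^\perp$.

We trace the line backwards from a generic point $Q$ of the positive orthant, recording only the second and third coordinates.
The final exponent is $(c-8,\,8-c)$.
The ray from $Q$ in this direction meets $e_2^\perp$ and does not meet $e_3^\perp$, so the last bend is on $e_2^\perp$.
The preceding exponent is $(c-8,\,-c)$, and the ray from the last bend in this direction does meet $e_3^\perp$.
Thus there is exactly one such broken line.
Its bends contribute the linear terms of $(1+\zeta_3)^c$ and $(1+\zeta_2)^{8-c}$, which proves~\eqref{low order}.

Modulo the same ideal, $F_p^2-F_{2p}\equiv(14-12)\,y_2y_3$.
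Hence the expansion \eqref{expand} of $F_p^2$ has $c_{e_2}=c_{e_3}=0$ and $c_{e_2+e_3}=2$.
The corresponding constituent is
\[
2p+(e_2+e_3)B=(-2,2,-2,2)+(1,-8,8,-1)=q.
\]

For $r>4$, take the direct sum of $B_2$ with a zero matrix, append the new indices to $\kk$, and extend $p$ and $q$ by zeros.
By Lemma~\ref{block}, the same conclusion holds.
\end{proof}

\begin{Remark}
The failure can also be seen without broken lines.
The sum $p+\tau^4(p)=(-2,0,3,0)$ is a constituent of $\thet_p\thet_{\tau^4(p)}$, because $c_0=1$.
It is not periodic, because $\tau^2$ sends it to $(-3,0,2,0)\in R$.
\end{Remark}

\begin{Remark}
Theorem~\ref{four} shows that both conditions on $v$ in Theorem~\ref{finite orbit} are needed.
The column $\one$ is always proper, so periodicity cannot be dropped.
The column $0$ is always periodic, so properness cannot be weakened to finiteness of the $\ord_vF_{p_i}$.
We do not have a necessary and sufficient condition for an individual pair $(B,\kk)$ with four or more indices to have the finite orbit property.
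\end{Remark}

\end{document}
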